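\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{alg}{Algorithm}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\w}{\overline{w}}
\newcommand{\spn}{\operatorname{span}}

\title{Error-Sensitive Query Policies with Optimal Robustness\\ for Spanning Trees and Matroid Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the minimum spanning tree problem when edge weights must be queried and untrusted predictions of them are given. For integral $\gamma\ge2$, the best consistency of a deterministic $\gamma$-robust algorithm is $1+1/\gamma$. The known algorithms whose guarantee degrades with the hop distance $k_h$ of the predictions miss this tradeoff: they make at most $(1+1/\gamma)\opt+5k_h$ queries but are only known to be $(\gamma+1)$-robust. We remove this loss for every $\gamma\geq2$ and for all matroids. For $\gamma\ge3$, we give a polynomial-time algorithm with at most $\min\{(1+1/\gamma)\opt+k_h,\ \gamma\,\opt\}$ queries. Consistency and robustness are optimal, and the coefficient of $k_h$ is within $1/\gamma$ of optimal. For $\gamma=2$, we obtain the bound $\min\{1.5\,\opt+42k_h,\ 2\,\opt\}$. Thus linear error dependence is compatible with the best worst-case ratio achievable without predictions.
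\end{abstract}

\section{Introduction}

In computing with \emph{explorable uncertainty}~\cite{Kahan}, each input value is known to lie in a given interval and can be revealed by a query. An algorithm has to collect enough information to solve the problem. Its number of queries is compared with the size $\opt$ of a smallest sufficient query set. For the minimum spanning tree (MST) problem, and more generally for minimum-weight matroid bases, the best deterministic competitive ratio is~$2$~\cite{EHKMR,EHK}.

Erlebach, de Lima, Megow and Schl\"oter~\cite{ELMS20,ELMS22} added untrusted predictions of the weights to this model. One then asks for three things at once: a small ratio when the predictions are correct (\emph{consistency}), a bounded ratio when they are arbitrary (\emph{robustness}), and a gradual transition between the two. For MST they determined the optimal tradeoff between the first two. They achieved the third, with the error measured by the \emph{hop distance} $k_h$, by a separate algorithm with a weaker robustness guarantee. In particular, their error-sensitive bounds never give a worst-case ratio below~$3$.

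\paragraph{Main results}
We show that all three goals can be met by one algorithm, at every point of the optimal tradeoff (Theorem~\ref{thm:main}). The table compares the guarantees for integral $\gamma\ge2$.

\begin{center}
\begin{tabular}{llll}
\toprule
 & number of queries & robustness & setting\\
\midrule
\cite{ELMS20} & $(1+\frac1\gamma)\opt+(5+\frac1\gamma)k_h$ & $\max\{3,\gamma+\frac1\opt\}$ & MST\\[2pt]
\cite{ELMS22} & $(1+\frac1\gamma)\opt+5k_h$ & $\gamma+1$ & MST\\[2pt]
\cite{ELMS22} & $(1+\frac1\gamma)\opt$, for correct predictions & $\gamma$ & MST\\
\midrule
this paper, $\gamma\ge3$ & $(1+\frac1\gamma)\opt+k_h$ & $\gamma$ & matroids\\[2pt]
this paper, $\gamma=2$ & $1.5\,\opt+42k_h$ & $2$ & matroids\\
\bottomrule
\end{tabular}
\end{center}

With optimal consistency, the coefficient of $k_h$ cannot be smaller than $1-1/\gamma$. So $1$ is the best coefficient that holds for all $\gamma\ge3$. The constant for $\gamma=2$ is large, but to our knowledge this is the first error-sensitive guarantee for MST with robustness~$2$. If robustness $3$ is acceptable, our algorithm for $\gamma=3$ improves both terms of the earlier error-sensitive bounds for $\gamma=2$. We do not determine the exact best coefficient for a fixed~$\gamma$.

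\paragraph{Further related work}
For hypergraph orientation, the ratio $\min\{(1+\frac1\gamma)(1+\frac{k_h}{\opt}),\gamma\}$ is known~\cite{ELMS20,ELMS23}. There the pairs of elements that an algorithm relies on are fixed in advance, whereas for MST they change with the query results. The offline MST problem was solved by Erlebach and Hoffmann~\cite{EH}. Diwan, Hellerstein, Megow and Schl\"oter~\cite{DHMS} solve it for matroids with general uncertainty areas, where no constant competitive ratio is possible, and derive learning-augmented algorithms for that setting. Without predictions, randomization gives the ratio $1+1/\sqrt2$~\cite{MMS}; see~\cite{GN} for recent progress on special cases. The notions of consistency and robustness are from~\cite{LV,PSK}.

\section{Definitions, accuracy of predictions, and lower bounds}

\paragraph{Problem definition}
We are given a matroid on a ground set $E$ by an independence oracle. Each element $e$ has an interval $I_e$, an unknown weight $w_e\in I_e$, and a prediction $\w_e\in I_e$. As usual, $I_e$ is either \emph{trivial}, $I_e=\{w_e\}$, or open, $I_e=(L_e,U_e)$. Querying $e$ reveals $w_e$. A query set $Q$ is \emph{feasible} if some basis has minimum weight for all weight vectors in $\prod_eI_e$ that agree with $w$ on $Q$. The MST problem is the case of graphic matroids.

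Passing to the dual matroid and negating all values preserves feasibility. We refer to this symmetry as \emph{duality}. We often use that a circuit and a cocircuit never share exactly one element.

\paragraph{Competitive analysis}
Let $\opt$ be the minimum size of a feasible set and $\ALG$ the set queried by an algorithm. The algorithm is \emph{$\beta$-robust} if always $|\ALG|\le\beta\,\opt$, and \emph{$\alpha$-consistent} if $|\ALG|\le\alpha\,\opt$ whenever $\w=w$. A \emph{witness set}~\cite{BHKR} is a set that meets every feasible set. An element $e$ is \emph{mandatory} if $\{e\}$ is a witness set. The size of any family of disjoint witness sets is a lower bound on $\opt$.

\paragraph{Accuracy of predictions}
An element $g$ \emph{hops} a non-trivial element $e\ne g$ if $w_g$ and $\w_g$ lie in different sets among $(-\infty,L_e]$, $I_e$ and $[U_e,\infty)$. We then call $(g,e)$ a \emph{hop}. Let $k_h$ be the number of hops whose two elements lie in the same connected component of the matroid. This number is at most the hop distance as defined in~\cite{ELMS20} or in~\cite{ELMS22}, so our upper bounds hold for both definitions. Since $\opt$ and $k_h$ add up over components, we treat each component separately and assume that the matroid is connected.

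\paragraph{Lower bounds}
For integral $\gamma\ge2$, no deterministic $\gamma$-robust algorithm for MST has consistency below $1+1/\gamma$~\cite{ELMS20,ELMS22}.

For the error term, we recall an example from~\cite{ELMS20}. Take two parallel edges with intervals $(0,2)$ and $(1,3)$, both predicted to have weight $1.5$. The edge queried first has weight $1.5$, and the other has its weight outside $(1,2)$. Then $|\ALG|=2$ and $\opt=k_h=1$. Hence a deterministic guarantee $|\ALG|\le(1+1/\gamma)\opt+c\,k_h$ requires $c\ge1-1/\gamma$.

\section{Overview of techniques}

\begin{theorem}\label{thm:main}
For every integer $\gamma\ge2$, there is a deterministic polynomial-time algorithm for the minimum-weight basis problem under uncertainty with
\[
|\ALG|\le\min\Bigl\{\Bigl(1+\frac1\gamma\Bigr)\opt+c_\gamma k_h,\ \gamma\,\opt\Bigr\},
\]
where $c_\gamma=1$ for $\gamma\ge3$ and $c_2=42$.
\end{theorem}

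\paragraph{The general framework}
We keep the two phases of~\cite{ELMS20,ELMS22}. The first phase removes the elements that are mandatory according to the predictions. In the second, the predicted optimum is a minimum vertex cover of a bipartite graph. Its vertices are queried in the order of their interval limits, each with a matching partner that completes a witness set. The difficulty is that wrong predictions can destroy matching edges.

\paragraph{The coefficient one}
Two ideas give $c_\gamma=1$. In the first phase, we assign each element queried on trust to the element whose prediction recommended it. We pay for a check only when enough trust rests on a single prediction, so that a successful check certifies all of it. In the second phase, we show that a matching edge can only be destroyed by two elements that swap their order. Both of them hop the affected vertex. One hop pays for that vertex, and the other pays towards a later restart.

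\paragraph{Robustness two}
For $\gamma=2$, a witness pair cannot absorb a third query. Suppose that many partners are still unqueried when a small error takes away the partners of a few further cover vertices. Querying these few vertices may break $2$-robustness, and querying all waiting partners may cost far more than the error.

We avoid this situation by working on a smallest vertex set $H$ with at most $2|H|$ neighbors, an idea related to crown reductions~\cite{CFJ}. If the neighborhood of $H$ expands, lost partners can be replaced. Otherwise we find an almost isolated block and use the positions of the intervals on the line. A swap with few hops involves a \emph{short} element, whose prediction is close to its interval limit. If the block has few short elements, we query them first. If it has many, some of them share a small neighborhood. Querying that neighborhood saves enough queries to pay for lost partners.

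Section~\ref{sec:structure} provides the structural tools, and Sections~\ref{sec:one} and~\ref{sec:two} describe the two phases. Proofs not given there are in the appendix.

\section{Structural results}\label{sec:structure}

\subsection{Preliminaries}

At any time, an element is \emph{uncertain} if it is non-trivial and unqueried. Its current limits are $\ell_e=L_e$ and $u_e=U_e$. For all other elements, $\ell_e=u_e=w_e$. A vector $\omega\in\prod_eI_e$ is \emph{compatible} if it agrees with all revealed weights. It \emph{decides} an uncertain element $e$ if $e$ lies on a circuit whose other elements $g$ have $\omega_g\le L_e$, or on a cocircuit whose other elements have $\omega_g\ge U_e$. An uncertain element $e$ is
\begin{itemize}
\item \emph{known mandatory} if no compatible vector decides it;
\item \emph{settled} if it lies on a circuit whose other elements have $u_g\le L_e$, or on a cocircuit whose other elements have $\ell_g\ge U_e$;
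\item \emph{active} if it is not settled.
\end{itemize}
A settled element never becomes active or known mandatory. To \emph{preprocess} means to query known mandatory elements until none is left.

For a basis $T$, let $C_x$ be the fundamental circuit of $x\notin T$, and $D_y$ the fundamental cocircuit of $y\in T$. The next lemma is a matroid form of the preprocessing in~\cite{MMS,ELMS20}.

\begin{lemma}\label{lem:basis}
Known mandatory elements are mandatory and can be recognized in polynomial time. After preprocessing, we can compute a basis $T$ such that for all $x\notin T$ and $y\in C_x\setminus\{x\}$, either $u_y\le\ell_x$, or both elements are uncertain and
\begin{equation}\label{eq:edge}
L_y<L_x<U_y<U_x .
\end{equation}
The active elements are exactly those that occur in a pair of the second kind. As long as an element stays uncertain, it lies in all such bases computed over time or in none.
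\end{lemma}

Let $G$ be the bipartite graph on the active elements whose edges are the pairs of the second kind, and let $N(\cdot)$ denote neighborhoods in $G$. If $G$ is empty, then $T$ is optimal and we are done. Uncertain elements in $T$ are \emph{low}, and the others are \emph{high}. Duality exchanges the two sides. If all neighbors of a vertex are queried and have weights outside its interval, its fundamental circuit or cocircuit shows that it is settled.

The instance is \emph{prediction mandatory free} if
\begin{equation}\label{eq:free}
\w_y\le L_x\quad\text{and}\quad \w_x\ge U_y\qquad\text{for every edge $xy$ with $x$ high and $y$ low.}
\end{equation}
This is the characterization of that term in~\cite{ELMS20}, where part (a) of the next lemma is shown for graphs.

\begin{lemma}\label{lem:stable}
Let a preprocessed, prediction mandatory free instance have graph $G$. Let $G'$ be the graph after further queries and preprocessing.
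\begin{itemize}
\item[(a)] The instance is still prediction mandatory free.
\item[(b)] Let $e$ be a vertex of $G$ that is not hopped by any element queried in between. Then $e$ was never known mandatory in between. If $e$ is unqueried, its neighbors in $G'$ are exactly its unqueried neighbors in $G$.
\end{itemize}
\end{lemma}

\subsection{Identifying witness sets}

An edge of $G$ need not be a witness set. The following lemma describes the only obstruction. We also use its dual.

\begin{lemma}\label{lem:witness}
Let $xy$ be an edge with $x$ high and $y$ low, and let $Q^*$ be feasible with $y\notin Q^*$.
\begin{itemize}
\item[(a)] If $w_x<U_y$ or $x\notin Q^*$, then there is $y'\in N(x)$ with $w_{y'}\ge U_y$.
\item[(b)] If $x\notin Q^*$, then in addition there is $x'\in N(y')$ with $w_{x'}\le L_x$.
\end{itemize}
\end{lemma}

An \emph{extreme neighbor} of a high vertex is a neighbor with largest upper limit. For a low vertex, it is a neighbor with smallest lower limit. In (a) we have $U_{y'}>U_y$. Therefore:
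\begin{equation}\label{eq:extreme}
\begin{gathered}
\text{if $t$ is an extreme neighbor of $v$, then $\{v,t\}$ is a witness set,}\\
\text{and $t$ is mandatory if $w_v\in I_t$.}
\end{gathered}
\end{equation}

\section{Handling prediction mandatory elements}\label{sec:one}

If \eqref{eq:free} fails, then by \eqref{eq:edge} some vertex $v$ has an extreme neighbor $t$ with $\w_v\in I_t$. We query $t$ on trust and record it as a \emph{leaf} of $v$. Initially, no element has leaves.

\begin{alg}[Phase 1]\label{alg:one}\leavevmode
\begin{enumerate}
\item Preprocess. If the instance is prediction mandatory free, go to Step 3.
\item Choose a vertex $v$ and an extreme neighbor $t$ with $\w_v\in I_t$, and query $t$. If $t$ has no leaves, make it a leaf of $v$. If $v$ now has $\gamma-1$ leaves, inspect $v$. Go to Step 1.
\item Set $r=0$. If $\gamma\ge3$, do the following as long as, after preprocessing, at least $r+3$ active elements have exactly $\gamma-2$ leaves: inspect one of them, and increase $r$ by one if the inspection is successful.
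\end{enumerate}
To \emph{inspect} $v$, first preprocess, and do nothing further if $v$ is no longer active. Otherwise, let $z$ be an extreme neighbor of $v$ and query $v$. If $w_v\in I_t$ for every leaf $t$ of $v$, query $z$ and call the inspection \emph{successful}.
\end{alg}

An inspected element is no longer active. By \eqref{eq:extreme}, every element forms a witness set with each of its leaves. A successful inspection shows that all leaves of $v$ are mandatory, and it adds the witness set $\{v,z\}$. At the end, the instance is prediction mandatory free by Lemma~\ref{lem:stable}(a). Step 3 ensures that few active elements carry the maximum number $\gamma-2$ of leaves, which we need for the robustness.

\begin{lemma}\label{lem:one}
Let $a$ be the number of successful inspections, and let $k_1$ be the number of hops $(g,e)$ such that $e$ is queried in Phase 1.
\begin{itemize}
\item[(a)] Phase 1 makes at most $P_1+k_1+a$ queries, where $P_1\ge2a$ is the size of a family of disjoint witness sets of elements queried in Phase 1.
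\item[(b)] $\opt\ge\gamma a$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Each preprocessing query is a witness set. For an element $t$ queried in Step 2, either $w_v\in I_t$ and we take the witness set $\{t\}$, or we charge $t$ to the hop $(v,t)$. An element $v$ queried in an unsuccessful inspection has a leaf $t$ that was charged to a hop, and we pay for $v$ with the witness set $\{v,t\}$. A successful inspection makes two queries and gives the witness set $\{v,z\}$. These sets are disjoint. Each successful inspection accounts for at least two of them, namely $\{v,z\}$ and a leaf.

(b) The leaves and the pair $\{v,z\}$ of a successful inspection give $\gamma$ disjoint witness sets in Step 2, and $\gamma-1$ in Step 3. It remains to find $r$ more, for the final value of $r$. Suppose $r\ge1$. Just before the last successful inspection, at least $r+2$ active elements had leaves. At least $r$ of them differ from the elements $v,z$ of that inspection. Pair each of these with one of its leaves. The resulting witness sets are disjoint from each other and from those above.
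\end{proof}

\section{Handling prediction mandatory free instances}\label{sec:two}

Let $k_2$ be the number of hops $(g,e)$ such that $e$ is active at the start of Phase 2. Then $k_1+k_2\le k_h$. This section establishes the following lemma.

\begin{lemma}\label{lem:two}
Phase 2 solves the remaining instance in polynomial time. It yields a family $\mathcal F$ of $P_2$ disjoint witness sets, each consisting of at most two elements that were active at its start, with the following properties.
\begin{itemize}
\item[(a)] For $\gamma\ge3$, it makes at most $P_2+k_2$ queries, and at most $\max\{0,P_2-2\}$ of them lie outside the sets of $\mathcal F$.
\item[(b)] For $\gamma=2$, it makes at most $\min\{1.5P_2+42k_2,\ 2P_2\}$ queries.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Lemma~\ref{lem:two}]
\emph{Error-dependent bound.} The witness sets of Lemmas~\ref{lem:one}(a) and~\ref{lem:two} are disjoint, so $P_1+P_2\le\opt$. For $\gamma\ge3$, we get
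\[
|\ALG|\le P_1+P_2+k_1+k_2+a\le\opt+k_h+\opt/\gamma .
\]
For $\gamma=2$, we use $a\le P_1/2$ and get $|\ALG|\le1.5(P_1+P_2)+42k_h$.

\emph{Robustness.} Call an element \emph{loaded} if it has a leaf and was not successfully inspected. The \emph{base sets} are the singletons queried by preprocessing in Phase 1, the pairs $\{v,z\}$ of successful inspections and, if $\gamma\ge3$, the sets of $\mathcal F$. They are disjoint and contain no leaves. Also, no leaf is loaded. Form groups as follows.
\begin{itemize}
\item The leaves of a successfully inspected element form a group.
\item Each loaded element forms a group with its leaves.
\item A base set without a loaded element is a group. If a base set has a loaded and an unloaded element, the latter joins the group of the former.
\end{itemize}
The groups are disjoint witness sets, and they contain all queries of Phase 1. Each has size at most $\gamma$. Indeed, an element with $\gamma-1$ leaves was inspected at once, so if it is loaded, it lies in no base set of size two. All other loaded elements have at most $\gamma-2$ leaves.

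For $\gamma=2$, no loaded element is active after Phase 1. The groups are thus disjoint from the sets of $\mathcal F$, and Lemma~\ref{lem:two}(b) gives $|\ALG|\le2\,\opt$.

For $\gamma\ge3$, we count groups of size at most $\gamma-1$. The successful inspections of Step 3 give $r$ such groups of leaves. At most $r+2$ sets of $\mathcal F$ contain an element with $\gamma-2$ leaves. Every other set of $\mathcal F$ gives a further such group: it is itself a group of size at most $2$, or it contains a loaded element with at most $\gamma-3$ leaves. So at least $\max\{0,P_2-2\}$ groups have room for one more element. By Lemma~\ref{lem:two}(a), this suffices for all queries outside the groups. Hence $|\ALG|\le\gamma\,\opt$.
\end{proof}

Phase 2 is built from procedures that start on a preprocessed, prediction mandatory free instance. The \emph{hop count} $\kappa$ of a procedure is the number of hops $(g,e)$ such that $g$ is queried during the procedure and $e$ is active at its start. Hop counts of consecutive procedures sum to at most $k_2$. The witness sets returned by a procedure will consist of elements that are active at its start and queried or settled at its end. So witness sets of consecutive procedures are disjoint.

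\subsection{Querying a vertex cover}

The first procedure works on a union $W$ of components of $G$ and keeps $G$ fixed. An unqueried vertex is \emph{disturbed} if its interval contains the weight of a queried neighbor. By \eqref{eq:free}, that neighbor hops it. An \emph{inversion} is an edge $x'y'$ with $x'$ high and $y'$ low, both queried, and $w_{x'}<w_{y'}$. A vertex is \emph{tainted} if both ends of some inversion hop it.

Let $\mu$ be a maximum matching of $G[W]$, of size $\nu$, and let $VC$ be a minimum vertex cover. By K\H{o}nig's theorem, $VC$ consists of one end of each edge of $\mu$. The edges of $\mu$ and the unmatched vertices partition $W$ into \emph{cells}.

\begin{alg}[Sweep]\label{alg:sweep}
The input includes a budget for queries to tainted vertices. Repeat:
\begin{enumerate}
\item Let $Z$ be the set of disturbed vertices or, if there is none, the set of unqueried vertices of $VC$. If $Z$ is empty, stop; the sweep \emph{completes}. Otherwise select a vertex $e$ that has the largest upper limit among the low vertices of $Z$, or the smallest lower limit among the high vertices of $Z$.
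\item If $e$ is not tainted, mark its cell and query $e$. If $e$ is tainted and the budget allows it, query $e$. Otherwise query all remaining vertices of marked cells and stop; the sweep \emph{aborts}.
\end{enumerate}
\end{alg}

\begin{lemma}\label{lem:sweep}
Let $p$ be the number of marked cells and $o$ the number of queries charged to the budget.
\begin{itemize}
\item[(a)] The marked cells are witness sets whose elements end up queried or settled. At most $o$ queries lie outside them. In particular, there are at most $p+\min\{p,\nu\}+o$ queries.
\item[(b)] If the sweep completes, it makes at most $p+\kappa$ queries, and $p\ge\nu-\kappa$.
\item[(c)] If it aborts, there is an inversion, and $\kappa\ge2(o+1)$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:two}(a)]
Alternate between preprocessing and a sweep of all of $G$, until $G$ is empty. The budget allows a tainted query if $o\le p-2$ holds afterwards. Every sweep makes a query, because the first selected vertex is not tainted. Let $\mathcal F$ consist of the marked cells and the singletons queried by preprocessing.

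If a sweep aborts, then $o\ge p-2$, so it makes at most $2p+o\le p+2(o+1)\le p+\kappa$ queries. The same bound holds if it completes. In both cases $o\le\max\{0,p-2\}$. Summing over the sweeps proves the claim.
\end{proof}

\subsection{Sets with an expanding neighborhood}

A vertex set is \emph{one-sided} if its vertices are all low or all high. A one-sided set $X$ is \emph{$\rho$-expanding} if $|N(Z)|\ge\rho|Z|$ for all $Z\subseteq X$. The second procedure settles most of a one-sided set $H$ by querying its neighbors.

\begin{lemma}\label{lem:release}
Let $H$ be a nonempty one-sided set that is covered by a matching, and let $N(H)$ be $\rho$-expanding with $\rho>1$. There is a polynomial-time procedure Release$(H)$ that returns $m\le|N(H)|$ disjoint witness pairs and makes $2m-\sigma\ge1$ queries, all inside these pairs, where $\sigma\ge0$ and
\[
\sigma\ge|H|-\frac{\rho}{\rho-1}\,\kappa .
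\]
The $\sigma$ unqueried elements of the pairs are settled.
\end{lemma}

\subsection{The second phase for robustness two}\label{sec:gammatwo}

For $\gamma=2$, Phase 2 alternates between preprocessing and the following \emph{round}, until $G$ is empty. Let $\rho=41/40$.

Call a nonempty one-sided set $H$ a \emph{source} if $|N(H)|\le2|H|$. The larger side of $G$ is a source. Let $s$ be the minimum of $|N(H)|$ over all sources. Then
\begin{equation}\label{eq:expand}
|N(Z)|\ge\min\{2|Z|,s\}\qquad\text{for every one-sided set }Z .
\end{equation}
By Hall's theorem, every one-sided set of size at most $s$ is covered by a matching. Choose a source $H$ with $|N(H)|=s$ and shrink it to $\lceil s/2\rceil$ vertices.

\paragraph{Expanding case}
If $N(H)$ is $\rho$-expanding, the round is Release$(H)$. Otherwise, choose $H_1\subseteq N(H)$ with $|N(H_1)|<\rho|H_1|$. If $N(H_1)$ is $\rho$-expanding, the round is Release$(H_1)$.

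\paragraph{Block case}
Otherwise, choose $H_2\subseteq N(H_1)$ with $|N(H_2)|<\rho|H_2|$. By duality, assume that $H_2$ is high. Put
\[
Y=N(H_2),\qquad W=H_1\cup H_2,\qquad \partial=(N(H_1)\setminus H_2)\cup(Y\setminus H_1).
\]
All neighbors of $W$ lie in $W\cup\partial$. For $x\in H_2$, let $Y_x=\{y\in Y: L_x<U_y\le\w_x\}$. By \eqref{eq:free}, $N(x)\subseteq Y_x$. Call $x$ \emph{short} if $|Y_x|\le s/50$.

\begin{lemma}\label{lem:block}
We have $|\partial|\le0.16s$, and the matching number of $G[W]$ lies between $0.92s$ and $s$. If more than $s/5$ vertices are short, then there is a set $H_0\subseteq H_2$ with $|H_0|>s/30$ and $|N(H_0)|\le s/5$.
\end{lemma}

By \eqref{eq:expand}, $H_0$ is covered by a matching and $N(H_0)$ is $2$-expanding. Call an element \emph{dirty} once it is hopped by an element queried in this round.

\begin{alg}[Block]\label{alg:block}\leavevmode
\begin{enumerate}
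\item If more than $s/5$ vertices are short, run Release$(H_0)$, let $\sigma$ be as in Lemma~\ref{lem:release}, and set $S=\emptyset$. Otherwise, set $\sigma=0$ and let $S$ be the set of short vertices.
\item As long as, after preprocessing, some active element lies in $\partial\cup S$ or is a dirty element of $W$, query it together with an extreme neighbor in the current graph.
\item Let $G'$ be the current graph and $W'$ the set of active elements of $W$. Sweep $W'$ in $G'$ with a budget of $\sigma$ tainted queries.
\end{enumerate}
\end{alg}

No element of $W'$ is dirty at the start of Step 3, and no element of $\partial$ is active. So by Lemma~\ref{lem:stable}(b), $W'$ is a union of components of $G'$, as the sweep requires. Every round makes at least one query.

\begin{proof}[Proof of Lemma~\ref{lem:two}(b)]
Let $\mathcal F$ consist of the pairs from Release, the pairs from Step 2, the marked cells, and the singletons queried by preprocessing. The pairs from Step 2 are witness sets by \eqref{eq:extreme}. In each round, the at most $\sigma$ queries outside these sets are offset by the $\sigma$ unqueried elements from Release. So there are at most $2P_2$ queries.

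Define the \emph{excess} of a part of the algorithm as its number of queries minus $1.5$ times its number of witness sets. Preprocessing has excess at most $0$. It suffices to show that a round with hop count $\kappa$ has excess at most $42\kappa$.

In the expanding case, we release a source $H'$. By Lemma~\ref{lem:release}, the excess is
\[
m/2-\sigma\le|N(H')|/2-|H'|+41\kappa\le41\kappa .
\]

Now consider the block case. There are at most $\kappa$ dirty elements of $W$. Release and the treatment of $S$ together produce at most $0.2s$ pairs, since only one of them takes place. Thus Steps 1 and 2 produce at most $0.36s+\kappa$ pairs and have excess at most
\begin{equation}\label{eq:prep}
0.18s+\kappa/2-\sigma .
\end{equation}

Next we count the vertices of $W$ that are queried or dirty before Step 3. At most $\kappa$ are dirty, and by Lemma~\ref{lem:stable}(b) these include the ones queried by preprocessing. At most $0.4s$ lie in pairs from Release or from $S$. At most $0.16s$ are partners of elements of $\partial$, and at most $\kappa$ are partners of dirty elements. Edges between the other vertices of $W$ survive in $G'$, by Lemma~\ref{lem:stable}(b). Hence the matching number $\nu'$ of $G'[W']$ satisfies
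\[
0.36s-2\kappa\le\nu'\le|H_1|\le s .
\]

If the sweep completes, Lemma~\ref{lem:sweep}(b) gives $p\ge0.36s-3\kappa$. The sweep then has excess at most $\kappa-p/2\le2.5\kappa-0.18s$. Together with \eqref{eq:prep}, the round has excess at most $3\kappa$.

If the sweep aborts, its excess is at most $\nu'/2+\sigma$ by Lemma~\ref{lem:sweep}(a). The round then has excess at most $0.68s+\kappa/2$. We show that $\kappa>s/60$, which bounds this by $41.3\kappa$.

Suppose first that Release$(H_0)$ was run. Let $\kappa'$ be its hop count and $\kappa''$ that of the sweep. Lemmas~\ref{lem:release} and~\ref{lem:sweep}(c) give
\[
s/30<|H_0|\le\sigma+2\kappa'\le\kappa''/2+2\kappa'\le2\kappa .
\]
Otherwise, take an inversion $x'y'$ of the sweep. The vertex $x'\in H_2$ is not short, because no element of $S$ is active in Step 3. Let $y\in Y_{x'}$. If $w_{x'}<U_y$, then $x'$ hops $y$. If not, then $\w_{y'}\le L_{x'}<U_y\le w_{x'}<w_{y'}$, so $y'$ hops $y$. Thus $\kappa\ge|Y_{x'}|>s/50$.

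Appendix~\ref{app:time} shows how to implement a round in polynomial time.
\end{proof}

\section*{Final remarks}

For MST and matroid bases, a linear dependence on the hop distance costs nothing in consistency or robustness. The remaining question is the coefficient. The strongest conceivable bound of this form is
\[
|\ALG|\le\min\{(1+1/\gamma)\opt+(1-1/\gamma)k_h,\ \gamma\,\opt\},
\]
and we neither prove nor refute it. The best coefficient lies in $[1-1/\gamma,\,1]$ for $\gamma\ge3$ and in $[1/2,\,42]$ for $\gamma=2$. It would also be interesting to treat non-uniform query costs and randomized algorithms.

\appendix

\section{Appendix for the structural results (Section~\ref{sec:structure})}

Let $Q^*$ be feasible, let $B$ be a basis that it certifies, and let $\ell^*,u^*$ be the limits when exactly $Q^*$ has been queried. Then
\begin{equation}\label{eq:cert}
u^*_y\le\ell^*_x\qquad\text{whenever $x\notin B$ and $y\ne x$ lies on the circuit in $B\cup\{x\}$.}
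\end{equation}
Otherwise, exchanging $x$ and $y$ would improve $B$ for some weights that agree with $w$ on $Q^*$. In particular, $w$ decides every uncertain $e\notin Q^*$, through its fundamental circuit or cocircuit with respect to~$B$.

\begin{proof}[Proof of Lemma~\ref{lem:basis}]
Since $w$ is compatible, known mandatory elements are mandatory by the above. An uncertain element $e$ is known mandatory if and only if two conditions hold:
\begin{enumerate}
\item[(i)] $e$ is not spanned by the other elements that can have weight at most $L_e$;
\item[(ii)] $e$ is spanned by the other elements that must have weight less than $U_e$.
\end{enumerate}
Both can be tested in polynomial time.

Order the elements by $\ell_e$. Among equal limits, put the elements of known weight before the uncertain ones, and leave other ties unresolved. Let $T$ be a minimum basis for this order. Every uncertain element $y$ of any such basis satisfies (i). Indeed, each circuit through $y$ contains another element of $D_y$, which is no earlier in the order and so must have weight greater than $L_y$.

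Let $x\notin T$ and $y\in C_x\setminus\{x\}$ with $u_y>\ell_x$. Since $\ell_y\le\ell_x$, the element $y$ is uncertain. For the same reason, an element $y^*\in C_x\setminus\{x\}$ with largest upper limit is uncertain. Suppose $u_x\le U_{y^*}$. Then all other elements of $C_x$ must have weight less than $U_{y^*}$; for those of known weight, this is because the weight is at most $\ell_x$. So $y^*$ satisfies (ii) and is known mandatory, a contradiction. Thus $u_x>U_{y^*}\ge U_y>\ell_x$. It follows that $x$ is uncertain and satisfies (ii). If $L_y=L_x$, exchanging $x$ and $y$ gives a minimum basis containing $x$, so $x$ satisfies (i) as well, again a contradiction. This proves \eqref{eq:edge}.

Now let $T$ be any basis with the stated property and let $y\in T$ be uncertain; the other case is dual. Every other element of $D_y$ must have weight greater than $L_y$, so $y$ satisfies (i). If $y$ is in no pair of the second kind, then $D_y$ shows that it is settled. If it is in such a pair with $x$, then every cocircuit through $y$ contains another element $g$ of $C_x$, and $\ell_g\le L_x<U_y$. Together with (i), this shows that $y$ is active.

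Finally, (i) remains true after further queries. An uncertain element outside a basis with the stated property violates (i), as its fundamental circuit shows. So $y$ stays in the basis while it is uncertain.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
Primes refer to the later instance.

(a) Let $xy$ be an edge of $G'$ with $x$ high. By Lemma~\ref{lem:basis}, $x$ was high before. By \eqref{eq:free}, every $g\in C_x\setminus\{x\}$ has $u'_g\le u_g\le\w_x$. One such $g$ lies in $D'_y$, because $x\in C_x\cap D'_y$. All elements of $D'_y$ have $u'_g\ge U_y$. Hence $\w_x\ge U_y$. The other inequality is dual.

(b) By duality, let $e$ be low. At any time, let $\hat w$ be the compatible vector that agrees with $\w$ on the uncertain elements, and put $A=\{g\ne e:\hat w_g<U_e\}$. Since no newly queried element hops $e$, the set $A$ never changes. By \eqref{eq:free}, $A\cap D_e=\emptyset$. Hence $\hat w$ always decides $e$, so $e$ is never known mandatory.

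We claim that an uncertain high element $x$ is a neighbor of $e$ if and only if $L_x<U_e$ and $x\notin\spn(A)$. A neighbor lies in $D_e$, and thus outside the flat $E\setminus D_e$, which contains $A$. Conversely, if $L_x<U_e$ and $x$ is not a neighbor, then $e\notin C_x$. All other elements $g$ of $C_x$ have $\hat w_g\le L_x$ by \eqref{eq:free}, so $x\in\spn(A)$. By (a), the claim holds at both times, with the same set $A$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:witness}]
Let $B$ be as in \eqref{eq:cert}. Since $y$ satisfies (i) above and $y\notin Q^*$, we have $y\in B$. Let $D$ be its fundamental cocircuit with respect to $B$. All other elements $g$ of $D$ have $w_g\ge\ell^*_g\ge U_y$. Either hypothesis of (a) gives $\ell^*_x<U_y$, so $x\notin D$. As $y\in D\cap C_x$, this intersection contains another element $y'$. It lies in $T$ and has $w_{y'}\ge U_y>L_x$. Hence $u_{y'}>\ell_x$, and $y'\in N(x)$ by Lemma~\ref{lem:basis}.

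If $x\notin Q^*$, then dually $x\notin B$, and all other elements of its fundamental circuit $C$ with respect to $B$ have weight at most $L_x$. In particular, $y'\notin C$. As $x\in C\cap D_{y'}$, this intersection contains another element $x'$. It lies outside $T$ and has $w_{x'}\le L_x<U_{y'}$. Hence $x'\in N(y')$.
\end{proof}

\section{Appendix for the second phase (Section~\ref{sec:two})}

\subsection{Analysis of the sweep}

\begin{proof}[Proof of Lemma~\ref{lem:sweep}]
(a) We show that a selected vertex whose cell is not a witness set is tainted. By duality, there are two cases.

Suppose a disturbed low vertex $y$ is selected, and let $x$ be a queried neighbor with $w_x<U_y$. As $y$ is not mandatory, Lemma~\ref{lem:witness}(a) gives $y'\in N(x)$ with $w_{y'}\ge U_y$. Then $U_{y'}>U_y>w_x$. So $y'$ is already queried, since otherwise it would be disturbed and preferred to $y$. Thus $xy'$ is an inversion. Both of its ends hop $y$, since
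\[
w_x<U_y\le\w_x\qquad\text{and}\qquad \w_{y'}\le L_x<U_y\le w_{y'} .
\]

Suppose no vertex is disturbed and a high vertex $x\in VC$ with cell $\{x,y\}$ is selected. The dual of Lemma~\ref{lem:witness} gives $x'\in N(y)$ and $y'\in N(x')$ with $w_{x'}\le L_x<U_y\le w_{y'}$. Since $y\notin VC$, we have $x'\in VC$. Since $L_{x'}<L_x$, the vertex $x'$ is already queried. So is $y'$, because it would otherwise be disturbed. Thus $x'y'$ is an inversion. Both of its ends hop $x$, since
\[
w_{x'}\le L_x<U_y\le\w_{x'}\qquad\text{and}\qquad \w_{y'}\le L_{x'}<L_x<w_{y'} .
\]

Hence marked cells are witness sets. If the sweep aborts, they are fully queried. If it completes, every unqueried vertex of $W$ has only queried neighbors and is not disturbed, so it is settled. Only tainted queries can lie outside marked cells, and at most $\nu$ cells have size two.

(b) Every queried vertex outside $VC$ was disturbed and is therefore hopped. Every vertex of $VC$ is queried, and it either marks its cell or is tainted and therefore hopped. Distinct vertices of $VC$ lie in distinct cells. Both bounds follow.

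(c) The $o$ tainted queries and the last selected vertex are $o+1$ distinct vertices, each hopped by two queried elements.
\end{proof}

\subsection{The procedure Release}

By duality, let $H$ be low. Fix $G$ and a matching $\mu$ that covers $H$. Here a vertex is \emph{dirty} once it is hopped by an element queried during the procedure. We maintain a set $H'\subseteq H$ of unqueried vertices and a matching $M$. An edge $uy$ with $u$ high is \emph{usable} if every neighbor of $u$ with upper limit greater than $U_y$ is queried or lies in $H'$.

\begin{alg}[Release]
Start with $H'=H$ and $M=\emptyset$. Repeat:
\begin{enumerate}
\item While $H'$ contains a dirty vertex, remove it from $H'$, and query it if $M$ covers it.
\item If all of $N(H')$ is queried, stop. Otherwise, let $x$ be an unqueried vertex of $N(H')$ with smallest lower limit. Let $h$ be the $\mu$-partner of $x$ if it has one in $H'$, and any neighbor of $x$ in $H'$ otherwise.
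\item Search for a path $h=y_0,u_1,y_1,\dots,u_j,y_j$ with $j\ge0$ such that $y_j$ is not covered by $M$ and, for each $i$, we have $y_{i-1}u_i\in M$, the vertex $u_i$ is not dirty, and $u_iy_i$ is usable.

If there is one, replace the edges $y_{i-1}u_i$ of $M$ by the edges $u_iy_i$, and add $xh$ to $M$. Query $x$, and query $y_j$ unless $y_j\in H'$. If there is none, query $h$ and remove it from $H'$.
\end{enumerate}
\end{alg}

\begin{proof}[Proof of Lemma~\ref{lem:release}]
Every iteration but the last makes a query, and the first one is not the last. Covered vertices stay covered. The queried vertices are exactly the covered vertices outside $H'$; note that $h$ is covered when the search fails. All covered high vertices lie in $N(H)$.

\emph{Every edge of $M$ is a witness set.} Consider an edge $xh$ when it is added. If it is not a witness set, the dual of Lemma~\ref{lem:witness}(a) gives $x'\in N(h)$ with $w_{x'}\le L_x$. Then $L_{x'}<L_x$, so $x'$ is already queried. By \eqref{eq:free} it hops $h$, contradicting Step 1.

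Next consider a usable edge $uy$ when it is added. If it is not a witness set, Lemma~\ref{lem:witness} gives $y'\in N(u)$ and $x'\in N(y')$ with $w_{x'}\le L_u<U_y\le w_{y'}$. Since $U_{y'}>U_y$, the vertex $y'$ is queried or lies in $H'$. If $y'$ is queried, it hops $u$, but $u$ is not dirty. If $y'\in H'$, then $y'$ was in $H'$ when $u$ was chosen in Step 2. As $L_{x'}<L_u$, the vertex $x'$ was queried before $u$. It hops $y'$, contradicting Step 1.

\emph{The final set $H'$.} Let $h\in H'$ at the end. All its neighbors are queried and $h$ is not dirty, so it is settled. It became covered at the latest when its $\mu$-partner was queried. With $m=|M|$ and $\sigma=|H'|$, the procedure therefore makes $2m-\sigma$ queries.

\emph{Few vertices leave $H'$.} Suppose a search fails, and let $R$ be the set of low vertices that it reaches. All of them are covered. Let $u$ be the partner of one of them, and suppose $u$ is not dirty. If $u$ had an unqueried neighbor outside $H'$, then one with largest upper limit would be uncovered and joined to $u$ by a usable edge. The search would have succeeded. So all edges at $u$ are usable, and $N(u)\subseteq R$.

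A later search path that enters $R$ can therefore never leave it, and cannot end in an uncovered vertex. Hence the partners of $R$ never change.

Let $\Delta$ be the union of the sets $R$ over all failed searches. At the end, let $\kappa_{\rm low}$ and $\kappa_{\rm high}$ be the numbers of dirty low and dirty high vertices, so $\kappa_{\rm low}+\kappa_{\rm high}\le\kappa$. The partners of $\Delta$ that are not dirty form a subset of $N(H)$ of size at least $|\Delta|-\kappa_{\rm high}$, and all their neighbors lie in $\Delta$. Expansion gives $\rho(|\Delta|-\kappa_{\rm high})\le|\Delta|$. Every vertex removed from $H'$ is dirty or lies in $\Delta$. Thus
\[
|H|-\sigma\le\kappa_{\rm low}+\frac{\rho}{\rho-1}\,\kappa_{\rm high}\le\frac{\rho}{\rho-1}\,\kappa .\qedhere
\]
\end{proof}

\subsection{The structure of a block}

\begin{proof}[Proof of Lemma~\ref{lem:block}]
By \eqref{eq:expand}, both $N(H_1)$ and $N(H_2)$ have size at least $s$. Hence $|H_1|,|H_2|>s/\rho>0.975s$. From $|H_1|\le s$ we get $|N(H_1)|<1.025s$ and $|Y|<\rho^2s<1.051s$. In particular, $|N(H_1)\setminus H_2|<0.05s$.

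All neighbors of $H_1\setminus Y$ lie in $N(H_1)\setminus H_2$, so \eqref{eq:expand} gives $|H_1\setminus Y|<0.025s$. Therefore
\[
|Y\setminus H_1|=|Y|-|H_1|+|H_1\setminus Y|<0.101s ,
\]
and $|\partial|\le0.16s$. A matching that covers $H_1$ has at least $|H_1|-|N(H_1)\setminus H_2|\ge0.92s$ edges inside $W$. No matching of $G[W]$ has more than $|H_1|\le s$ edges.

Number the elements of $Y$ as $1,\dots,|Y|$ by non-decreasing upper limit. Each $Y_x$ is a nonempty set of consecutive numbers. Its first number lies in one of the six ranges $(0.18js,\,0.18(j+1)s]$ with $j=0,\dots,5$. If more than $s/5$ vertices are short, then more than $s/30$ of them have the same $j$. Let $H_0$ be the set of these vertices. All their neighbors have numbers in $(0.18js,\,0.18js+0.2s-1]$, so $|N(H_0)|\le s/5$.
\end{proof}

\subsection{Running time}\label{app:time}

Whether a set is $\rho$-expanding can be tested by a maximum flow computation, which also finds a violating subset. The only other step that is not plainly polynomial is the choice of $s$, and we do not need to compute this minimum.

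Start with any source $H$, put $s=|N(H)|$, and shrink $H$ to $\lceil s/2\rceil$ vertices. Apart from $|N(H)|\le s\le2|H|$, the analysis uses the choice of $s$ only through the following consequences of \eqref{eq:expand}:
\begin{itemize}
\item Hall's condition for $H$, $H_1$ and $H_0$;
\item the $2$-expansion of $N(H_0)$;
\item inequality \eqref{eq:expand} for the three sets $H_1$, $H_2$ and $H_1\setminus Y$.
\end{itemize}
All of these can be tested in polynomial time before the round makes a query. A failed test yields a source with fewer than $s$ neighbors, and we restart the round with that source. This happens at most $|E|$ times.

\end{document}
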